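# CAN PERONA–MALIK DIFFUSION DENOISE IMAGES AT THE MINIMAX RATE?

Claude

*Autonomous unpublished manuscript*

Nonlinear diffusion equations are widely believed to remove noise from images with edges better than linear filters do. Arias-Castro and Donoho called this belief the PDE folk theorem and asked for a decision-theoretic analysis. We give one for the Perona–Malik equation, whose energy is not convex and whose continuum version is ill-posed.

We show that the original scheme of Perona and Malik, with a contrast threshold decreasing like $1/t$, has mean-squared error $O((\log n)^5/n)$ on $n\times n$ piecewise Lipschitz images with rectifiable edges. Up to the logarithmic factor this is the minimax rate. The rates of linear filtering and two-scale median filtering are $n^{-2/3}$ and $n^{-6/7}$. No stopping time is needed, and the bound also holds in continuous time. A version of Perona and Malik's own quantile rule for the threshold achieves the same power of $n$.

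For the semi-implicit scheme with growing time steps we prove a pointwise oracle inequality. At every pixel of every image, the error is within a logarithmic factor of the error of an ideally chosen local average. A single procedure is therefore nearly minimax over Hölder, piecewise Lipschitz and bounded-variation classes in dimensions one and two.

## 1. Introduction.

1.1. *The second folk theorem.* Arias-Castro and Donoho [1] examined two common beliefs about denoising. The first, that a running median beats a running mean when there are edges, they showed to be false at a constant noise level, although two medians at very different scales do better. The second they left open. It may be put as follows.

PDE FOLK THEOREM. *On images with edges, a suitable nonlinear diffusion has smaller error than the best linear filter.*

This belief goes back largely to Perona and Malik [19], who proposed to start from the noisy image and solve

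$$\partial_tu=\operatorname{div}\big(g(|\nabla u|/K)\,\nabla u\big),\qquad g(s)=\frac1{1+s^2}\quad\text{or}\quad g(s)=e^{-s^2}.\tag{1.1}$$

Where the gradient is well below the *threshold* $K$, this is nearly the heat equation. Where it is well above, diffusion almost stops.

1.2. *The obstacle.* For large gradients, (1.1) is backward parabolic and ill-posed [13]. On a pixel grid solutions exist, but they obey no comparison principle, nearby solutions can separate exponentially fast, and smooth ramps break into staircases. The estimator is not defined as the minimizer of any criterion, so the usual arguments for penalized least squares do not apply either.

1.3. *The framework.* We use the model of [1]. Let $d\in\{1,2\}$, $\mathbb I=\{1,\dots,n\}^d$ and $f:[0,1]^d\to[0,1]$. For a pixel $x\in\mathbb I$ we abbreviate $f(x/n)$ to $f(x)$. The data are

$$Y(x)=f(x)+\sigma Z(x),\qquad x\in\mathbb I,\qquad n^{-1}\le\sigma\le1 .$$

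The risk of an estimator $\hat f$ is $\mathcal R_n(\hat f;f)=n^{-d}\,\mathbb E\|\hat f-f\|_2^2$, and $\mathcal R_n(\hat f;\mathcal F)$ is its supremum over $f\in\mathcal F$. Two conditions are in force throughout.

**[Tails]** *The $Z(x)$ are independent, and $\mathbb Ee^{sZ(x)}\le e^{s^2/2}$ for all real $s$.*

**[Flux]** *The function $g:[0,\infty)\to[0,1]$ is nonincreasing. For some $\gamma\ge1$, we have $1-g(s)\le\gamma s^2$ and $s^2g(s)\le\gamma$, and $p\mapsto g(|p|)p$ is $\gamma$-Lipschitz on $\mathbb R^2$.*

Both functions in (1.1) satisfy [Flux], as does the biweight $(1-s^2)_+^2$ of [3].

A *bond* $e=(x,x+\mathbf e_i)$ joins two neighboring pixels, and $x$ is its *base*. Put $\nabla u(e)=u(x+\mathbf e_i)-u(x)$. Let $\nabla^*$ be the adjoint of $\nabla$, so that $\Delta=-\nabla^*\nabla$ is the Laplacian with Neumann boundary conditions. The *conductances* of an image $u$ are

$$c[u,K](e)=g(|\nabla u|_e/K).$$

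Here $|\nabla u|_e$ is either $|\nabla u(e)|$, as in [19], or the Euclidean norm of the differences that share the base of $e$. All results hold for both conventions.

1.4. *The underlying phenomenon.* Here is the heuristic, for $d=2$ and ignoring logarithms. By time $t$, the heat equation reduces the noise to size $\sigma/\sqrt t$ and its gradient to size $\sigma/t$. Keep the threshold $K(t)$ slightly above $\sigma/t$. In featureless regions the equation is then almost linear.

Near an edge we cannot describe the solution, but we do not need to. Whatever the image, the energy of (1.1) is about $K^2$ per pixel at most. The squared distance traveled by a gradient flow is at most the elapsed time multiplied by the energy. So between times $t$ and $2t$ the solution moves by about $\sqrt t\,K(t)\approx\sigma/\sqrt t$ at most.

FREEZING PRINCIPLE. *All the motion after time $t$, stable or not, is about as small as the noise left at time $t$.*

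Instabilities spread from the edges at bounded speed. A pixel at distance $r$ from the edges is thus smoothed linearly until time about $r$, and it keeps a squared error of about $\sigma^2/r$ from then on. The average of $\sigma^2/r$ over the image is about $\sigma^2/n$.

1.5. *Results of this paper.* Table 1 compares our bounds with those of [1].

TABLE 1. *Worst-case risk over piecewise Lipschitz classes at a constant noise level*

| Technique | $d=1$ | $d=2$ |
|---|---|---|
| Linear filter or median filter [1] | $n^{-1/2}$ | $n^{-2/3}$ |
| Two-scale median filter, separated edges [1] | $n^{-2/3}$ | $n^{-6/7}$ |
| Perona–Malik, explicit or continuous time (Theorem 2.1) | not treated | $O(n^{-1}\log^5n)$ |
| Perona–Malik, quantile rule (Theorem 2.2) | not treated | $O(n^{-1}\log^6n)$ |
| Perona–Malik, semi-implicit (Theorem 3.2) | $O(n^{-2/3}\log^4n)$ | $O(n^{-1}\log^5n)$ |
| Minimax risk without edges | $n^{-2/3}$ | $n^{-1}$ |

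The last row is a lower bound for every estimator under Gaussian noise [14]. So the folk theorem is true for Perona–Malik diffusion with a decreasing threshold, and no method improves on it by a power of $n$.

We do not settle the case of a threshold that is constant in time. The oracle inequality is proved for the semi-implicit scheme only. We have not tried to optimize the powers of $\log n$.

1.6. *Decreasing thresholds.* The idea of lowering the threshold is not ours. Perona and Malik [19] suggested resetting $K$ at each iteration to the 90% quantile of the current gradients. Gilboa, Zeevi and Sochen [10] proposed cooling the diffusion over time so that it has a nontrivial limit and needs no stopping rule. Semi-implicit discretizations are also standard [5, 22].

1.7. *Prior literature.* There is a large deterministic theory of (1.1) and its regularizations; see [5, 8, 9, 13] and the recent [4]. We know of no earlier risk bound for Perona–Malik diffusion at a constant per-pixel noise level.

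The closest statistical results concern total variation denoising, which is a convex problem. Hütter and Rigollet [12] proved an oracle inequality that gives $O(n^{-1}\log^2n)$ in our two-dimensional setting. See [21] for lower bounds and [23] for elementwise errors. These logarithmic factors are smaller than ours; what is new here is that the nonconvex evolution itself attains the optimal power. Risks of nonlocal means and related filters are studied in [2, 16].

Our oracle inequality is of the kind known for wavelet shrinkage [7] and for Lepski's method [11, 15]. In effect, we show that the diffusion carries out Lepski's bandwidth selection without being told to. Adaptive weights smoothing [20] rests on a related interplay between propagation and stability, and [18] relates single diffusion steps to wavelet shrinkage. Two classical devices enter our proofs: testing an equation with powers of the solution [17], and exponential weights [6].

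1.8. *Contents.* Sections 2 and 3 state the results for the explicit and semi-implicit schemes. Section 4 collects tools, and Sections 5–8 prove the theorems. Sections 9 and 10 supply elementary facts about random walks and the grid.

1.9. *Notation.* We write $\ell=\log n$ and take $n$ large. Constants $C,c>0$ may change from line to line. They depend only on $\gamma$, on the parameters of the function class, and on a tuning constant $C_0$. Any $C_0$ above a bound depending only on $\gamma$ will do.

Distances between pixels are in the sup norm. We put $B(x,r)=\{y\in\mathbb I:|y-x|\le r\}$ and $A^{+r}=\bigcup_{x\in A}B(x,r)$. Operator norms $\|\cdot\|$ are from $\ell^\infty$ to $\ell^\infty$.

## 2. The explicit scheme in dimension 2.

Let $0<\tau\le1/8$, with $1/\tau$ an integer. The scheme of [19] is

$$u(0)=Y,\qquad u(t+\tau)=u(t)-\tau\nabla^*\big(c[u(t),K(t)]\,\nabla u(t)\big),\qquad t=0,\tau,2\tau,\dots\tag{2.1}$$

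By the case $\tau=0$ we mean the differential equation $\dot u=-\nabla^*(c[u,K]\nabla u)$.

DEFINITION 2.1 ([1]). The class $\mathrm{CPLIP}(\lambda,\beta,N)$ consists of the functions $f:[0,1]^2\to[0,1]$ whose local Lipschitz constant is at most $\beta$ outside a union $\Gamma$ of at most $N$ curves, each of length at most $\lambda$. The class $\mathrm{PLIP}(\beta,N)$ is the analogue on $[0,1]$, with $N$ exceptional points.

The curves need not be smooth or separated, and the jumps may have any size. Enlarging the class if necessary, we assume $\beta\ge1$.

THEOREM 2.1. *Let $K(t)=C_0\sigma\log n/(1+t)$. Then $u(t)$ has a limit $u(\infty)$, and*

$$\mathcal R_n(u(t);\mathrm{CPLIP})\le C(\log n)^5\,\frac{\sigma}{n}\qquad\text{for all }t\in[n,\infty].$$

*The constant does not depend on $\sigma$, $t$ or $\tau$, and the case $\tau=0$ is included.*

Under Gaussian noise, the minimax risk over Lipschitz images is already of order $\sigma/n$. The theorem is therefore sharp, up to the logarithm, at all the noise levels we consider.

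The threshold can also be read from the data. Let $q(t)$ be the empirical 90% quantile of the numbers $|\nabla u(t)(e)|$. We use the rule of [19] with two changes, a logarithmic multiplier and a running minimum:

$$K(t)=(\log n)^{3/2}\min_{t'\le t}q(t').\tag{2.2}$$

If $K(t)=0$, the iteration halts.

THEOREM 2.2. *Let the noise be standard Gaussian, fix $\sigma\in(0,1]$, and take $\tau=1/8$. With the thresholds (2.2) and $t_*=\lfloor n/\log n\rfloor$,*

$$\mathcal R_n(u(t_*);\mathrm{CPLIP})=O\big((\log n)^6/n\big),\qquad n\to\infty .$$

This procedure uses neither $\sigma$ nor the parameters of the class.

## 3. The semi-implicit scheme and spatial adaptation.

Now let $d\in\{1,2\}$ and $h_k=2^k$. We take time steps $h_k^2$, comparable to the elapsed time, and compute the conductances at the start of each step:

$$u_0=Y,\qquad (I+h_k^2\nabla^*c_k\nabla)\,u_{k+1}=u_k,\qquad c_k=c[u_k,K_k],\qquad K_k=\frac{C_0\sigma\log n}{h_k^{1+d/2}}.\tag{3.1}$$

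For $d=2$ this is again a threshold proportional to $1/t$.

DEFINITION 3.1. The *ideal radius* $r_f(x)$ is the largest $r\in\{0,\dots,n\}$ such that

$$\sum_{y\in B(x,r)}\big(f(y)-f(x)\big)^2\le\sigma^2 .$$

An oracle that knows $r_f(x)$ can average $Y$ over $B(x,r_f(x))$. The bias and the standard deviation of this average are both $O(\sigma(1+r_f(x))^{-d/2})$.

THEOREM 3.1. *The sequence $u_m$ has a limit $u_\infty$. On an event of probability at least $1-n^{-10}$ that depends only on $Z$,*

$$|u_m(x)-f(x)|\le C(\log n)^{(3+d)/2}\,\frac{\sigma}{(1+r_f(x))^{d/2}}$$

*for all $f:\mathbb I\to[0,1]$, all $x\in\mathbb I$ and all $m\in[\log_2n,\infty]$.*

Thus $\lceil\log_2n\rceil$ sparse linear solves suffice, and further steps do no harm. Write $\mathrm{TV}(f)=\sum_e|\nabla f(e)|$.

THEOREM 3.2. *Let $m\in[\log_2n,\infty]$.*

(a) *If $f$ is Hölder with exponent $\alpha\in(0,1]$ and constant $\beta$, then*

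$$\mathcal R_n(u_m;f)\le C(\log n)^{3+d}(\sigma^2/n^d)^{2\alpha/(2\alpha+d)}.$$

(b) *For $d=2$, $\mathcal R_n(u_m;\mathrm{CPLIP})\le C(\log n)^5\sigma/n$. Moreover, for every $f$,*

$$\mathcal R_n(u_m;f)\le C(\log n)^6\,\frac{\sigma\,\mathrm{TV}(f)+\sigma^2}{n^2}.$$

(c) *For $d=1$, $\mathcal R_n(u_m;\mathrm{PLIP})\le C(\log n)^4(\sigma^2/n)^{2/3}$. Moreover, for every $f$,*

$$\mathcal R_n(u_m;f)\le C(\log n)^4\left[\Big(\frac{\sigma^2\,\mathrm{TV}(f)}{n}\Big)^{2/3}+\frac{\sigma^2}{n}\right].$$

For fixed $\sigma$, and with the usual scaling $\mathrm{TV}(f)=O(n^{d-1})$, all of these are minimax rates up to the logarithms [14, 21].

## 4. Tools for analysis of diffusions.

Here and in Sections 5 and 6, $\tau>0$ unless stated otherwise. When we compare two solutions of (2.1), both use the same realized sequence of thresholds.

4.1. *Elementary properties.* For conductances $c(e)\in[0,1]$, the matrices $I-\tau\nabla^*c\nabla$ and $(I+h^2\nabla^*c\nabla)^{-1}$ have nonnegative entries and unit row sums. Both schemes therefore stay between the minimum and the maximum of their initial data.

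In particular, the error at any pixel is at most $1+\sigma\|Z\|_\infty$. By [Tails] and Cauchy–Schwarz, an event of probability at most $2n^{-10}$ contributes $O(\ell n^{-5})$ to the risk. This is smaller than all the bounds we claim, so we may discard such events.

4.2. *Linear smoothing.* Let $Q=I+\Delta/(4d)$, the transition matrix of the lazy random walk. The next three lemmas are proved in Section 9.

LEMMA 4.1. *For every integer $\nu\ge0$ and every image $w$,*

$$\|Q^\nu\nabla^*\|\le C(1+\nu)^{-1/2},\qquad\|\nabla Q^\nu\nabla^*\|\le C(1+\nu)^{-1},$$

$$\|\nabla Q^\nu w\|_\infty\le\|\nabla w\|_\infty,\qquad\|Q^\nu w-w\|_\infty\le\sqrt\nu\,\|\nabla w\|_\infty .$$

Call an image $\xi$ *$b$-quiet* if, for all $\nu\ge0$,

$$\|Q^\nu\xi\|_\infty\le b\big((1+\nu)^{-d/4}+n^{-d/2}\big),\qquad\|\nabla Q^\nu\xi\|_\infty\le b(1+\nu)^{-1/2-d/4}.$$

LEMMA 4.2. *Every image $\xi$ is $C\|\xi\|_2$-quiet. The event $\Omega$ that $Z$ is $C\sqrt\ell$-quiet has probability at least $1-n^{-10}$.*

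On $\Omega$ we have $\|Z\|_\infty\le C\sqrt\ell$. In particular, $\|w+\sigma Z\|_\infty\le n$ for every $w$ with values in $[0,1]$.

The linear versions of our two schemes are

$$S_t=(I+\tau\Delta)^{t/\tau},\qquad P_{j,k}=\prod_{i=j}^{k-1}(I-h_i^2\Delta)^{-1}.$$

LEMMA 4.3. *Each of these operators equals $\mathbb EQ^\nu$ for a random integer $\nu\ge0$. Let $0<a\le1$.*

(i) *For $S_t$ with $d=2$, we have $\mathbb E\nu=8t$ and $\mathbb E(1+\nu)^{-a}\le C(1+t)^{-a}$.*

(ii) *For $P_{j,k}$ with $j=0$ or $j\le k-2$, we have $\mathbb E(1+\nu)^{-a}\le Ch_k^{-2a}$.*

(iii) *For $P_{k-1,k}$ with $h_k\le n$, we have $\mathbb E(1+\nu)^{-1/2}\le Ch_k^{-1}$ and $\mathbb E(1+\nu)^{-1}\le C\ell h_k^{-2}$.*

4.3. *Locality.* Put $R(t)=33\gamma(t+\ell)$.

LEMMA 4.4. *Let $u$ and $\tilde u$ solve the recursion (2.1) from time $t_0$ on, and let both be bounded by $n$. If they agree on $B(x,R(t-t_0))$ at time $t_0$, then $|u(t,x)-\tilde u(t,x)|\le n^{-8}$.*

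PROOF. Let $\delta=u-\tilde u$. At most four bonds meet at a pixel $y$. The flux through each is a Lipschitz function of the values in $B(y,1)$. So [Flux] gives

$$|\delta(s+\tau,y)|\le|\delta(s,y)|+12\gamma\tau\max_{z\in B(y,1)}|\delta(s,z)|.$$

Hence $\max_ye^{-|y-x|}|\delta(s,y)|$ grows by a factor of at most $1+33\gamma\tau$ per step. Initially it is at most $2ne^{-R(t-t_0)}$. □

LEMMA 4.5. *For $h\ge1$ and conductances in $[0,1]$, the matrix $G=(I+h^2\nabla^*c\nabla)^{-1}$ satisfies $G(z,y)\le2e^{-|z-y|/(4h)}$.*

PROOF. Let $w=G(\cdot,y)\ge0$ and $\omega(z)=e^{|z-y|/(4h)}$. On a bond $(a,b)$,

$$\nabla w\,\nabla(\omega^2w)=\big(\nabla(\omega w)\big)^2-w(a)w(b)(\nabla\omega)^2\ge-\frac{(\omega w)(a)\,(\omega w)(b)}{8h^2}.$$

Multiply the equation $(I+h^2\nabla^*c\nabla)w=1_{\{y\}}$ by $\omega^2w$ and sum. This gives $(1-d/8)\|\omega w\|_2^2\le w(y)\le1$. □

4.4. *Freezing.* The next two lemmas make the freezing principle precise. They assume nothing about the noise or about the regularity of the image. Put $t_k=2^k-1$.

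LEMMA 4.6. *Let $u$ solve (2.1) with $\|Y\|_\infty\le n$. Suppose that $K$ is nonincreasing and $K(t)\le\Lambda\sigma/(1+t)$, where $\Lambda\ge1$. Then, for all $A\subset\mathbb I$ and $t\in[t_k,t_{k+1}]$,*

$$\sum_{x\in A}\big(u(t,x)-u(t_k,x)\big)^2\le C\Lambda^2\sigma^2(\ell+k)\,2^{-k}\,\big|A^{+R(2^k)}\big|.$$

PROOF. Define

$$\rho_K(a)=\int_0^as\,g(s/K)\,ds,\qquad E_K(v)=\sum\rho_K(|\nabla v|_e).$$

The sum is over bonds or over bases, according to the convention chosen in Section 1.3. A step of (2.1) is $\delta=-\tau\operatorname{grad}E_K(v)$.

The function $s(1-g(s/K))$ is nonnegative and nondecreasing, so $p\mapsto|p|^2/2-\rho_K(|p|)$ is convex. Since $\|\nabla\delta\|_2^2\le8\|\delta\|_2^2$ and $\tau\le1/8$,

$$E_K(v+\delta)\le E_K(v)-\frac{\|\delta\|_2^2}{\tau}+\frac{\|\nabla\delta\|_2^2}{2}\le E_K(v)-\frac{\|\delta\|_2^2}{2\tau}.$$

Lowering $K$ can only lower $E_K$. Put $\bar K=\Lambda\sigma2^{-k}\ge K(t_k)$. Summing over the steps and applying Cauchy–Schwarz, we find that any solution $\tilde u$ satisfies

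$$\|\tilde u(t)-\tilde u(t_k)\|_2^2\le2(t-t_k)\,E_{\bar K}(\tilde u(t_k)).\tag{4.1}$$

Let $A'=A^{+R(2^k)}$, and start $\tilde u$ at time $t_k$ from $u(t_k)1_{A'}$. At most $C|A'|$ terms of its energy are nonzero. By [Flux], each is at most

$$\rho_{\bar K}(3n)\le\bar K^2\big(\tfrac12+\gamma\log_+(3n/\bar K)\big)\le C\bar K^2(\ell+k).$$

So (4.1) gives the stated bound with $\tilde u$ in place of $u$.

Suppose that $A$ is nonempty. If $2^k>n$, then $A'=\mathbb I$ and $\tilde u=u$. Otherwise Lemma 4.4 gives $|u(t)-\tilde u(t)|\le n^{-8}$ on $A$. This error is absorbed because $\sigma^22^{-k}\ge n^{-3}$. □

For the semi-implicit scheme the estimate holds at each pixel.

LEMMA 4.7. *For arbitrary data, the scheme (3.1) satisfies*

$$\|u_{k+1}-u_k\|_\infty\le C\sqrt\ell\,h_kK_k\le C\ell^{3/2}\sigma h_k^{-d/2}.$$

PROOF. Put $\delta=u_{k+1}-u_k$ and $a=\nabla u_k$, so that $\delta=-h_k^2\nabla^*\big(c_k(a+\nabla\delta)\big)$. Let $p\ge2$ be even. On a bond $e=(y,z)$ we have $\nabla(\delta^{p-1})=\mu_e\nabla\delta$, where

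$$0\le\mu_e\le p\big(\delta(y)^{p-2}+\delta(z)^{p-2}\big).$$

Multiply the equation by $\delta^{p-1}$ and sum. We use $-(a+b)b\le a^2/4$ and the bound $c_ka^2\le\gamma K_k^2$ from [Flux]:

$$\|\delta\|_p^p=-h_k^2\sum_ec_k\mu_e(a+\nabla\delta)\nabla\delta\le\frac{\gamma h_k^2K_k^2}{4}\sum_e\mu_e\le Cp\,h_k^2K_k^2\sum_y\delta(y)^{p-2}.$$

By Hölder's inequality, the last sum is at most $n^{2d/p}\|\delta\|_p^{p-2}$. Hence $\|\delta\|_\infty^2\le\|\delta\|_p^2\le Cp\,n^{2d/p}h_k^2K_k^2$. Take $p=2\lceil\ell\rceil$. □

## 5. Proof of Theorem 2.1.

In this section $d=2$, and we work on $\Omega$.

5.1. *Images without edges.*

LEMMA 5.1. *Let $1\le1+t\le T\le n$ and $\|\nabla w\|_\infty\le\sigma/T$. Suppose that $K(t')\ge\Lambda_0\sigma/(1+t')$ for all $t'<t$, where $\Lambda_0\ge C_0\ell$. Then the solution $v$ started from $w+\sigma Z$ satisfies*

$$\|v(t)-w\|_\infty\le\frac{C\sigma\sqrt\ell}{\sqrt{1+t}},\tag{5.1}$$

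$$\|\nabla v(t)-\sigma\nabla S_tZ\|_\infty\le\|\nabla w\|_\infty+\frac{C\sigma\ell^{5/2}}{\Lambda_0^2(1+t)}.\tag{5.2}$$

PROOF. Put $\zeta(t')=(1-c[v(t'),K(t')])\nabla v(t')$. Duhamel's formula reads

$$v(t)=S_tv(0)+\tau\sum_{t'<t}S_{t-t'-\tau}\nabla^*\zeta(t').\tag{5.3}$$

By Lemmas 4.1–4.3, there is $b=C\sigma\sqrt\ell$ such that, whenever $1+t'\le T$,

$$\|\nabla S_{t'}v(0)\|_\infty\le\frac b{1+t'},\qquad\|S_{t'}v(0)-w\|_\infty\le\frac b{\sqrt{1+t'}}.$$

Assume inductively that $\|\nabla v(t')\|_\infty\le2b/(1+t')$ for $t'<t$. By [Flux],

$$\|\zeta(t')\|_\infty\le\frac{2\gamma\|\nabla v(t')\|_\infty^3}{K(t')^2}\le\frac{C\sigma\ell^{3/2}}{\Lambda_0^2(1+t')}.$$

For $a\in\{1/2,1\}$ and $t\le n$, splitting the sum at $t/2$ gives

$$\tau\sum_{t'<t}(1+t-t')^{-a}(1+t')^{-1}\le C\ell(1+t)^{-a}.$$

Lemmas 4.1 and 4.3(i) now bound the sum in (5.3) by $C\sigma\ell^{5/2}\Lambda_0^{-2}(1+t)^{-1/2}$, and its gradient by $C\sigma\ell^{5/2}\Lambda_0^{-2}(1+t)^{-1}$. If $C_0$ is large, the latter is at most $b/(1+t)$. This closes the induction and proves both claims. □

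5.2. *Images with edges.* Let $f\in\mathrm{CPLIP}$, and let $D(x)$ be the sup-norm distance from $x$ to $n\Gamma$.

If $D(x)>r$, then $f$ is $(\beta/n)$-Lipschitz on $B(x,r)$. Its restriction to this box extends to a $(\beta/n)$-Lipschitz function $w:\mathbb I\to[0,1]$. We call such a $w$ an *edge-free extension*.

PROPOSITION 5.2. *Let $0<T\le\sigma n/\beta$ and $\Lambda\ge1$. Suppose that $K$ is nonincreasing, that $(1+t)K(t)\le\Lambda\sigma$ for all $t$, and that $(1+t)K(t)\ge C_0\ell\sigma$ for $t\le T-1$. Then, on $\Omega$, for all $t\ge T-1$,*

$$n^{-2}\|u(t)-f\|_2^2\le C\Lambda^2\sigma^2\Big(\frac{\ell^3}{n}+\frac{\ell}{T}\Big).$$

PROOF. Define increasing sets by $A_0=\varnothing$ and, for $k\ge1$,

$$A_k=\begin{cases}\{x:D(x)\le R(2^k)\},&2^k\le T,\\ \mathbb I,&2^k>T.\end{cases}$$

We claim that

$$|u(t_k,x)-f(x)|\le C\sigma\sqrt\ell\,2^{-k/2},\qquad x\notin A_k.\tag{5.4}$$

For $k=0$ this is the bound on $\|Z\|_\infty$. For $k\ge1$, take an edge-free extension $w$ from $B(x,R(2^k))$, and let $v$ start from $w+\sigma Z$. Lemma 4.4 gives $|u(t_k,x)-v(t_k,x)|\le n^{-8}$, and (5.1) gives the claim.

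Let $k(x)$ be the largest $k$ with $x\notin A_k$. Then $t_{k(x)}\le t$, and $x\in A_{k+1}$ for all $k\ge k(x)$. Applying (5.4) at $k(x)$ and adding the later increments, we get

$$|u(t,x)-f(x)|\le\sum_{k\ge0}1_{A_{k+1}}(x)\Big(C\sigma\sqrt\ell\,2^{-k/2}+\big|u(t_{k+1}\wedge t,x)-u(t_k\wedge t,x)\big|\Big).$$

Minkowski's inequality and Lemma 4.6 yield

$$\|u(t)-f\|_2\le C\Lambda\sigma\sum_{k\ge0}\Big((\ell+k)\,2^{-k}\,\big|A_{k+1}^{+R(2^k)}\big|\Big)^{1/2}.$$

There are $O(\ell)$ indices with $2^{k+1}\le T$. For these, Lemma 10.1 bounds the cardinality by $Cn(2^k+\ell)$, so they contribute at most $C\ell^{3/2}\sqrt n$ to the sum. For the remaining indices we bound the cardinality by $n^2$, and they contribute at most $Cn\sqrt{\ell/T}$. □

5.3. *Conclusion.* Take $T=\sigma n/\beta$ and $\Lambda=C_0\ell$. On $\Omega$, Proposition 5.2 gives $n^{-2}\|u(t)-f\|_2^2\le C\ell^5\sigma/n$ for all $t\ge n$. Section 4.1 turns this into the risk bound.

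For arbitrary data, (4.1) applied to $u$ itself bounds its motion during $[t_k,t_{k+1}]$ by a data-dependent multiple of $\sqrt{1+k}\,2^{-k/2}$. So $u(\infty)$ exists, and it obeys the same risk bound.

Finally, none of these estimates depends on $\tau$. The vector field is Lipschitz in $u$ and continuous in $t$, so as $\tau\to0$ the scheme converges to the differential equation on bounded time intervals. The estimates pass to the limit. □

## 6. Proof of Theorem 2.2.

We show that the quantile rule produces thresholds to which Proposition 5.2 applies. Here $S_t=Q^{8t}$, and constants may depend on $\sigma$.

6.1. *Quantiles of smoothed noise.* Fix $t\le t_*$. Call a bond *interior* if its base is farther than $8t+1$ from the boundary of the grid. All but $o(n^2)$ bonds are interior, uniformly in $t$. For such a bond, $\nabla S_tZ(e)$ is centered Gaussian with variance

$$s_t^2=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}4\sin^2\frac{\theta_1}2\,\Big(1-\frac12\sin^2\frac{\theta_1}2-\frac12\sin^2\frac{\theta_2}2\Big)^{16t}d\theta\asymp(1+t)^{-2}.$$

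Group the interior bonds by direction and by their base modulo $16t+4$. Within a group, the variables $\nabla S_tZ(e)$ are independent. Each group has at least $c(n/(1+t))^2\ge c\ell^2$ members.

By Hoeffding's inequality and a union bound, the following holds for all $t\le t_*$ with probability at least $1-n^{-10}$. At least 30% of the interior bonds have $|\nabla S_tZ|\ge s_t$, and at most 5% have $|\nabla S_tZ|>2s_t$. We work on the intersection of this event with $\Omega$.

6.2. *Quantiles of the solution.* We prove by induction on $t\le t_*$ that

$$\sigma s_t/2\le q(t)\le3\sigma s_t.\tag{6.1}$$

Suppose that this holds at all earlier times. Then the threshold condition of Lemma 5.1 holds with $\Lambda_0=c\ell^{3/2}$.

Consider a bond whose base $x$ satisfies $D(x)>R(t)+1$. By Lemma 10.1, this excludes only $O(n^2/\ell)$ bonds. Take an edge-free extension from $B(x,R(t)+1)$. Lemma 4.4 at the two endpoints, together with (5.2) for $T=\sigma n/\beta$, gives

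$$|\nabla u(t)(e)-\sigma\nabla S_tZ(e)|\le2n^{-8}+\frac\beta n+\frac{C\sigma}{\sqrt\ell\,(1+t)}=o(\sigma s_t),$$

uniformly in $t\le t_*$. With Section 6.1, this proves (6.1) for large $n$.

It follows that $c\ell^{3/2}\sigma\le(1+t)K(t)\le C\ell^{3/2}\sigma$ for $t\le t_*$, and $K$ is nonincreasing by construction. Continue $K$ beyond $t_*$ in proportion to $1/(1+t)$; this does not affect $u(t_*)$. Proposition 5.2, with $T=n/\ell$ and $\Lambda=C\ell^{3/2}$, now gives the bound $C\ell^6/n$. □

## 7. Proof of Theorem 3.1.

We compare $u_k$ with a linear evolution that uses the true conductances near a given pixel and unit conductances elsewhere.

7.1. *Conductances close to one.*

LEMMA 7.1. *There is a constant $\eta_0>0$ with the following property. Let $h_k\le n$, and let*

$$(I+h_j^2\nabla^*\tilde c_j\nabla)v_{j+1}=v_j,\qquad1-\eta_0/\ell\le\tilde c_j\le1,\qquad0\le j<k.$$

*If $v_0-\kappa$ is $b$-quiet for some constant $\kappa$, then*

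$$\|\nabla v_k\|_\infty\le Cbh_k^{-1-d/2},\qquad\|v_k-\kappa\|_\infty\le Cbh_k^{-d/2}.$$

PROOF. Put $\zeta_j=(1-\tilde c_j)\nabla v_{j+1}$. Then $(I-h_j^2\Delta)v_{j+1}=v_j+h_j^2\nabla^*\zeta_j$. So for $i\le k$,

$$v_i=P_{0,i}v_0+\sum_{j<i}h_j^2P_{j,i}\nabla^*\zeta_j.\tag{7.1}$$

Let $M=\max_{i\le k}h_i^{1+d/2}\|\nabla v_i\|_\infty$. Because $d\le2$, for $j<i$ we have

$$h_j^2\|\zeta_j\|_\infty\le(\eta_0/\ell)Mh_{j+1}^{1-d/2}\le(\eta_0/\ell)Mh_i^{1-d/2}.$$

Lemmas 4.1 and 4.3 give

$$\sum_{j<i}\|\nabla P_{j,i}\nabla^*\|\le C\ell h_i^{-2},\qquad\sum_{j<i}\|P_{j,i}\nabla^*\|\le C\ell h_i^{-1}.$$

By quietness and Lemma 4.3(ii), $\|\nabla P_{0,i}v_0\|_\infty\le Cbh_i^{-1-d/2}$ and $\|P_{0,i}v_0-\kappa\|_\infty\le Cbh_i^{-d/2}$.

Taking gradients in (7.1), we obtain $M\le Cb+C\eta_0M$. So $M\le2Cb$ when $\eta_0$ is small. Inserting this bound in (7.1) gives the second claim. □

7.2. *Localization.* Work on $\Omega$. Fix $f$ and $x$, and put

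$$r=r_f(x),\qquad L=\lceil40\ell\rceil,\qquad r_j=r-L(h_j-1),\qquad B_j=B(x,r_j).$$

Let $k$ be the largest index with $r_k\ge0$. Then

$$\frac{1+r}{2L}\le h_k\le n.\tag{7.2}$$

Define

$$v_0=f(x)+(f-f(x))1_{B_0}+\sigma Z .$$

This agrees with $Y$ on $B_0$. By Definition 3.1 and Lemma 4.2, $v_0-f(x)$ is $b$-quiet with $b=C\sigma\sqrt\ell$.

Let $\tilde c_j=c_j$ on the bonds whose base lies in $B(x,r_j-1)$, and let $\tilde c_j=1$ on all other bonds. Define $v_{j+1}$ by $(I+h_j^2\nabla^*\tilde c_j\nabla)v_{j+1}=v_j$. We prove by induction on $j\le k$ that

$$|u_j-v_j|\le j\sigma n^{-3}\ \text{ on }B_j,\qquad\tilde c_i\ge1-\eta_0/\ell\ \text{ for all }i<j.\tag{7.3}$$

This is true for $j=0$. Suppose that it holds for some $j<k$.

*The conductances.* Lemma 7.1 applies to the first $j$ steps. With the first part of (7.3), it shows that every bond inside $B_j$ satisfies

$$|\nabla u_j|\le Cbh_j^{-1-d/2}+2j\sigma n^{-3}\le C\sigma\sqrt\ell\,h_j^{-1-d/2},$$

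where $C$ does not depend on $C_0$. If the base of $e$ lies in $B(x,r_j-1)$, then $c_j(e)$ depends only on such bonds. Hence $|\nabla u_j|_e/K_j\le C/(C_0\sqrt\ell)$. By [Flux],

$$1-c_j(e)\le\frac{C\gamma}{C_0^2\ell}\le\frac{\eta_0}{\ell}$$

when $C_0$ is large.

*The values.* Let $G=(I+h_j^2\nabla^*c_j\nabla)^{-1}$. Subtracting the two recursions gives

$$u_{j+1}-v_{j+1}=GF,\qquad F=u_j-v_j+h_j^2\nabla^*\big((\tilde c_j-c_j)\nabla v_{j+1}\big).$$

On $B(x,r_j-2)$ the last term of $F$ vanishes, so $|F|\le j\sigma n^{-3}$ there. Elsewhere $|F|\le10n^3$, by Section 4.1.

A pixel of $B_{j+1}$ is at distance at least $Lh_j-1$ from the complement of $B(x,r_j-2)$. The rows of $G$ are probability vectors, so Lemma 4.5 gives, on $B_{j+1}$,

$$|u_{j+1}-v_{j+1}|\le j\sigma n^{-3}+n^2\cdot3e^{-L/4}\cdot10n^3\le(j+1)\sigma n^{-3}.$$

This completes the induction.

7.3. *Conclusion.* Since $x\in B_k$, (7.3) and Lemma 7.1 give

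$$|u_k(x)-f(x)|\le C\sigma\sqrt\ell\,h_k^{-d/2}.$$

By Lemma 4.7, the sequence $(u_m)$ converges for any data, and

$$\|u_m-u_k\|_\infty\le C\ell^{3/2}\sigma h_k^{-d/2},\qquad k\le m\le\infty .$$

Add these two bounds. By (7.2), $k\le\log_2n$ and $h_k^{-d/2}\le C\ell^{d/2}(1+r)^{-d/2}$. The theorem follows. □

## 8. Proof of Theorem 3.2.

By Theorem 3.1 and Section 4.1,

$$\mathcal R_n(u_m;f)\le C\ell^{3+d}\,\frac{\sigma^2}{n^d}\,H(f),\qquad H(f)=\sum_x(1+r_f(x))^{-d}.$$

It remains to bound $H(f)$ on each class.

8.1. *Hölder and piecewise Lipschitz images.* If $f$ is $\alpha$-Hölder, the sum in Definition 3.1 is at most $Cr^{d+2\alpha}n^{-2\alpha}$. Hence $1+r_f(x)\ge c(\sigma^2n^{2\alpha})^{1/(2\alpha+d)}$, which gives (a).

If $f\in\mathrm{CPLIP}$, the same calculation with $\alpha=1$ applies to radii $r<D(x)$. So

$$1+r_f(x)\ge c\min\{1+D(x),\sqrt{\sigma n}\}.$$

Lemma 10.1, summed over dyadic ranges of $D$, gives $\sum_x(1+D(x))^{-2}\le Cn$. Thus $H(f)\le Cn/\sigma$, which proves the first part of (b).

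8.2. *Bounded variation.* Let $r\le n$ be a power of 2, and let $J_r$ be the number of pixels with $r_f(x)<r$. Partition $\mathbb I$ into cells of side at most $r$, using a grid of mesh $r$. For each cell, choose a cube $W\subset\mathbb I$ of side $\min(3r,n)$ that contains $B(x,r)$ for all $x$ in the cell. Each bond lies in a bounded number of these cubes.

Let $\bar f_W$ be the mean of $f$ on $W$, and let $V(W)=\sum_W(f-\bar f_W)^2$. If $x$ belongs to the cell and $r_f(x)<r$, then

$$\sigma^2<\sum_{y\in W}(f(y)-f(x))^2.$$

The sum of the right side over all $x\in W$ is $2|W|V(W)$. So the number of such $x$ is at most

$$|W|\min\{1,2V(W)/\sigma^2\}\le|W|\sqrt{2V(W)}/\sigma .$$

Applying Lemma 10.2 and summing over the cells gives

$$r^{-d}J_r\le C\min\big\{(n/r)^d,\ r^{1-d/2}\,\mathrm{TV}(f)/\sigma\big\}.$$

Also $H(f)\le C+C\sum_rr^{-d}J_r$, where $r$ runs over the powers of 2 up to $n$. For $d=2$ this yields

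$$H(f)\le C+C\ell\,\mathrm{TV}(f)/\sigma .$$

For $d=1$, split the sum at $r=(n\sigma/\mathrm{TV}(f))^{2/3}$. Both parts are geometric, and

$$H(f)\le C+Cn^{1/3}(\mathrm{TV}(f)/\sigma)^{2/3}.$$

These are the total variation bounds in (b) and (c). The bound for PLIP follows because $\mathrm{TV}(f)\le\beta+2N$ on that class. □

## 9. Some properties of the lazy random walk.

9.1. *Proof of Lemma 4.1.* Extend images to $\mathbb Z^d$ by even reflection across the faces $x_i=1/2$ and $x_i=n+1/2$. Extend functions on bonds in the corresponding way, with the value zero on bonds that cross a face. These extensions preserve sup norms and commute with $\nabla$ and $\nabla^*$.

The operator $Q^\nu$ becomes convolution with the law $\pi_\nu$ of a random walk. At each step, the walk picks a coordinate uniformly and changes it by $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The last two inequalities of the lemma follow, since convolution commutes with $\nabla$ and the expected $\ell^1$ length of the displacement is at most $\sqrt\nu$.

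Given that coordinate $i$ is picked $j$ times, its value is a centered $\mathrm{Bin}(2j,1/2)$ variable. This law is unimodal. Its $\ell^1$ distance to its unit shift is therefore twice its largest atom, which is at most $2(1+j)^{-1/2}$.

For $j\sim\mathrm{Bin}(\nu,p)$ we have

$$\mathbb E(1+j)^{-1}\le\frac1{p(1+\nu)}.\tag{9.1}$$

Taking $p=1/d$, we get $\sum_x|\pi_\nu(x+\mathbf e_i)-\pi_\nu(x)|\le C(1+\nu)^{-1/2}$. This bounds both $\|\nabla Q^\nu\|$ and $\|Q^\nu\nabla^*\|$. To bound $\|\nabla Q^\nu\nabla^*\|$, split $\nu$ into two halves. □

9.2. *Proof of Lemma 4.2.* The matrix $Q$ has an orthonormal basis of cosine eigenvectors, indexed by $\theta\in(\pi/n)\{0,\dots,n-1\}^d$. These vectors are bounded by $Cn^{-d/2}$, and their gradients by $C|\theta|n^{-d/2}$. The eigenvalues are

$$1-d^{-1}\sum_i\sin^2(\theta_i/2)\in[0,e^{-c|\theta|^2}].$$

So the squared Euclidean norms of the rows of $Q^\nu$ and of $\nabla Q^\nu$ are at most, respectively,

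$$Cn^{-d}\sum_\theta e^{-2c\nu|\theta|^2}\le C\big((1+\nu)^{-d/2}+n^{-d}\big),\qquad Cn^{-d}\sum_\theta|\theta|^2e^{-2c\nu|\theta|^2}\le C(1+\nu)^{-1-d/2}.$$

Cauchy–Schwarz gives the first assertion.

For the second, [Tails] and a union bound handle all rows and all $\nu\le n^3$. For $\nu>n^3$, use $\|Q^\nu Z\|_\infty\le\|Q^{n^3}Z\|_\infty$ and

$$\|\nabla Q^\nu Z\|_\infty\le2e^{-c\nu/n^2}\|Z\|_2\le C\|Z\|_\infty/(1+\nu).\qquad\square$$

9.3. *Proof of Lemma 4.3.* For $d=2$ we have $I+\tau\Delta=(1-8\tau)I+8\tau Q$. Thus $\nu\sim\mathrm{Bin}(t/\tau,8\tau)$, and (i) follows from (9.1) and Jensen's inequality.

Next, $(I-h_i^2\Delta)^{-1}=\mathbb EQ^{\nu_i}$, where $\nu_i$ is geometric on $\{0,1,\dots\}$ with mean $4dh_i^2$. So $P_{j,k}$ corresponds to a sum of independent geometric variables.

The atoms of $\nu_{k-1}$ and $\nu_{k-2}$ are at most $4h_k^{-2}$. Separating the values below $h_k^2$ from those above gives (iii). Similarly, $\mathbb P(\nu_{k-1}+\nu_{k-2}=i)\le16(i+1)h_k^{-4}$, whence

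$$\mathbb E(1+\nu_{k-1}+\nu_{k-2})^{-1}\le Ch_k^{-2}.$$

Jensen's inequality gives (ii) for $j\le k-2$. The remaining cases have $k\le1$ and are trivial. □

## 10. Some properties of the grid.

LEMMA 10.1. *For $f\in\mathrm{CPLIP}$ and $r\ge0$, $\#\{x:D(x)\le r\}\le Cn(1+r)$.*

PROOF. We may assume $r\le n$. Each curve of $n\Gamma$ is covered by $1+\lambda n/(1+r)$ squares of radius $1+r$. At most $C(1+r)^2$ pixels lie within distance $r$ of each square. □

LEMMA 10.2. *Let $W\subset\mathbb I$ be a cube of side $s$, and let $\mathrm{TV}_W$ be the sum of $|\nabla f|$ over the bonds inside $W$. Then $V(W)^{1/2}\le2s^{1-d/2}\,\mathrm{TV}_W$.*

PROOF. Let $w=f-\bar f_W$ on $W$. For $d=1$, use $|w|\le\mathrm{TV}_W$.

For $d=2$, the value $|w(y)|$ is at most the mean of $|w|$ on the row of $y$ plus the variation of $w$ along that row. The same holds for its column. Multiplying the two bounds and summing over $y$ gives

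$$V(W)\le\big(s^{-1}\|w\|_1+\mathrm{TV}_W\big)^2.$$

Any two pixels are joined by a path along one row and one column. Therefore $\|w\|_1\le s^{-2}\sum_{y,z\in W}|f(y)-f(z)|\le s\,\mathrm{TV}_W$. □

## REFERENCES

[1] ARIAS-CASTRO, E. and DONOHO, D. L. (2009). Does median filtering truly preserve edges better than linear filtering? *Ann. Statist.* **37** 1172–1206.

[2] ARIAS-CASTRO, E., SALMON, J. and WILLETT, R. (2012). Oracle inequalities and minimax rates for non-local means and related adaptive kernel-based methods. *SIAM J. Imaging Sci.* **5** 944–992.

[3] BLACK, M. J., SAPIRO, G., MARIMONT, D. H. and HEEGER, D. (1998). Robust anisotropic diffusion. *IEEE Trans. Image Process.* **7** 421–432.

[4] CASELLI, M., FREGUGLIA, M. and PICENNI, N. (2026). On De Giorgi's conjecture about the fourth order regularization of the Perona–Malik equation. arXiv:2612.04136.

[5] CATTÉ, F., LIONS, P.-L., MOREL, J.-M. and COLL, T. (1992). Image selective smoothing and edge detection by nonlinear diffusion. *SIAM J. Numer. Anal.* **29** 182–193.

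[6] COMBES, J. M. and THOMAS, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* **34** 251–270.

[7] DONOHO, D. L. and JOHNSTONE, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

[8] ESEDOḠLU, S. (2001). An analysis of the Perona–Malik scheme. *Comm. Pure Appl. Math.* **54** 1442–1487.

[9] GHISI, M. and GOBBINO, M. (2011). On the evolution of subcritical regions for the Perona–Malik equation. *Interfaces Free Bound.* **13** 105–125.

[10] GILBOA, G., ZEEVI, Y. Y. and SOCHEN, N. (2001). Image enhancement segmentation and denoising by time dependent nonlinear diffusion processes. In *Proc. IEEE International Conference on Image Processing* 134–137.

[11] GOLDENSHLUGER, A. and NEMIROVSKI, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6** 135–170.

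[12] HÜTTER, J.-C. and RIGOLLET, P. (2016). Optimal rates for total variation denoising. In *Proc. Conference on Learning Theory*. arXiv:1603.09388.

[13] KICHENASSAMY, S. (1997). The Perona–Malik paradox. *SIAM J. Appl. Math.* **57** 1328–1342.

[14] KOROSTELEV, A. P. and TSYBAKOV, A. B. (1993). *Minimax Theory of Image Reconstruction*. Springer, New York.

[15] LEPSKI, O. V., MAMMEN, E. and SPOKOINY, V. G. (1997). Optimal spatial adaptation to inhomogeneous smoothness: An approach based on kernel estimates with variable bandwidth selectors. *Ann. Statist.* **25** 929–947.

[16] MALEKI, A., NARAYAN, M. and BARANIUK, R. G. (2012). Suboptimality of nonlocal means for images with sharp edges. *Appl. Comput. Harmon. Anal.* **33** 370–387.

[17] MOSER, J. (1960). A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations. *Comm. Pure Appl. Math.* **13** 457–468.

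[18] MRÁZEK, P., WEICKERT, J. and STEIDL, G. (2003). Correspondences between wavelet shrinkage and nonlinear diffusion. In *Scale Space Methods in Computer Vision. Lecture Notes in Comput. Sci.* **2695** 101–116. Springer, Berlin.

[19] PERONA, P. and MALIK, J. (1990). Scale-space and edge detection using anisotropic diffusion. *IEEE Trans. Pattern Anal. Mach. Intell.* **12** 629–639.

[20] POLZEHL, J. and SPOKOINY, V. (2006). Propagation-separation approach for local likelihood estimation. *Probab. Theory Related Fields* **135** 335–362.

[21] SADHANALA, V., WANG, Y.-X. and TIBSHIRANI, R. J. (2016). Total variation classes beyond 1d: Minimax rates, and the limitations of linear smoothers. In *Advances in Neural Information Processing Systems* 3513–3521.

[22] WEICKERT, J., TER HAAR ROMENY, B. M. and VIERGEVER, M. A. (1998). Efficient and reliable schemes for nonlinear diffusion filtering. *IEEE Trans. Image Process.* **7** 398–410.

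[23] ZHANG, T. (2026). Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270.
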